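# One Inverter and One Voltmeter Identify a Meshed Power Distribution Network

Claude

*Autonomous unpublished manuscript*

**Abstract**—A radial distribution grid can be recovered from probing data if all of its leaves are probed, and under the linearized grid model no leaf can be omitted. This work shows that the requirement comes from the linearization. Consider a single-phase grid, radial or meshed, with unknown constant-power loads, that obeys the exact ac power flow equations and operates in a normal high-voltage regime. One inverter varies its complex power injection and records only its own voltage magnitude. We prove that, for almost all parameter values, these readings determine the number of buses, the topology, and the complex admittance of every line, up to renaming the hidden buses. For a grid with $N$ buses and $L$ lines, $2(L+N)+1$ probing actions suffice, whereas fewer than $2(L+N)$ do not. The proof continues the measured response to infinity, where its poles encode the impedance matrix, and then deforms the grid to one having an energy function. The results concern noiseless data; neither a stability bound nor an efficient solver is claimed.

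## I. Introduction

Utilities need a model of a feeder to monitor or control it, and their records of its lines are often incomplete. Since sensors are scarce in distribution systems, a basic question is how many buses must be actuated or metered before the model can be inferred.

The known answers grow with the grid. Passive schemes use voltage statistics from all buses [1], or voltages and injections from all terminal buses of a radial feeder [2]. With phasor data, the admittance matrix can be found by regression if all buses are metered [3], [4]. Hidden buses can be recovered in a radial grid if they have zero injection and degree at least three [3], [5]. For circular planar resistor networks, boundary data determine the network up to electrical equivalence, which is informative only if the boundary is large [6]. A survey is given in [7].

Cavraro and Kekatos proposed to collect data actively by perturbing inverter injections [8]. They proved that a radial grid is identifiable under a linearized model if all leaves are probed and all buses are metered. The case where only the probed buses are metered, which yields a reduced tree, is treated in [9], and a mixed-integer solver appears in [10]. In the linearized model, no probing current flows to an unprobed leaf, so its line leaves no trace in the data. An inverter that reads only its own voltage learns one complex number, its Thévenin impedance.

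A constant-power load, however, changes its current whenever its voltage changes. Under the exact ac model, one inverter therefore excites every load. Bhela, Kekatos, and Veeramachaneni used ac probing to establish local identifiability of loads when the grid is known [11]. Nonlinearity is also known to help in other inverse problems [12], [13]. Closest in spirit is [14], where a directed network with known topology and known node nonlinearity is shown to be locally identifiable from few excited and measured nodes.

This work makes three contributions. First, we prove that the voltage magnitude at one probing bus determines the entire admittance matrix of a generic grid (Theorem 1). The claim is global. It assumes no knowledge of the loads, the topology, or the number of buses, and it allows loops and different resistance-to-reactance ratios across lines. Second, we find the number of probing actions needed, to within one (Theorem 2). Third, we show that the polynomial relating injection and voltage has a leading coefficient that is independent of the loads and factors into short-circuit resonances (Lemma 3 and Proposition 1). To our knowledge, no earlier result identifies an ac grid of arbitrary size from the steady-state response of a bounded number of buses.

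Several tools are borrowed. Treating voltages and their conjugates as independent variables is standard in the algebraic study of power flows [15], [16]. Our operating condition adapts the contraction conditions of [17], [18]. The sample count follows an idea of Sontag [19]. Tellegen's identity, the energy function of a grid with equal ratios, and residues of logarithmic differentials are classical.

Section II sets up the model. Section III establishes identifiability, Section IV counts probing actions, and Section V concludes. The lemmas are proved in the appendix.

Regarding *notation*, $\bar z$ is the conjugate of $z$, while a star marks an independent variable and never conjugation. Vector $e_j$ is the $j$-th canonical vector, $\mathbf 1$ is the all-one vector, and $\mathrm{dg}(x)$ is the diagonal matrix with $x$ on its diagonal. Primes mark quantities of a second grid.

## II. Modeling Preliminaries

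### A. Graphs and generic parameters

Let $G$ be a connected simple graph with buses $0,\dots,N$ and $L$ lines. Bus $0$ is the substation, and bus $m\neq 0$ hosts the inverter. Feeders that meet only at the substation do not interact, so $G-0$ is assumed connected.

For line admittances $y\in\mathbb C^L$, let $\tilde Y(y)$ be the weighted Laplacian of $G$, and let $Y$ be its submatrix without row and column $0$. Define
$$Z:=Y^{-1},\qquad g:=1/Z_{mm},\qquad h_j:=Z_{jm}/Z_{mm}.$$
Vector $s\in\mathbb C^N$ collects the constant power injections (negative loads). A *grid* is a triple $\theta=(G,y,s)$ with its probing bus. It has $n:=2(L+N)$ real parameters. Two grids are *equivalent* if some bijection of their buses matches the substations, the probing buses, the lines, and the line admittances.

A tuple of complex numbers is *free* if its entries are algebraically independent over $\mathbb Q$. A nonzero rational function over $\mathbb Q$ does not vanish at a free tuple. For example, $Z$ has positive entries when $y$ is positive, so it has nonzero entries when $y$ is free. A grid is *generic* if $(y,\bar y,s,\bar s)$ is free. For each graph, the non-generic parameters form a set of Lebesgue measure zero.

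### B. Power flow model

If the inverter injects the complex power $\delta$, the voltage phasors satisfy $V_0=1$ and
$$V_j\,\overline{(\tilde YV)_j}=s_j+\delta\,[e_m]_j,\qquad j=1,\dots,N. \tag{1}$$
The inverter records $u:=|V_m|^2$. It is convenient to describe the probing action by $t:=\bar\delta/u$, which is computed from the data. Let $E:=e_me_m^\top$ and
$$M:=\tilde Y(y)-tE,\qquad M^*:=\tilde Y(y^*)-t^*E.$$
Then (1) is the case $W=\bar V$, $(y^*,t^*,s^*)=(\bar y,\bar t,\bar s)$ of the polynomial system
$$W_j(MV)_j=s_j^*,\qquad V_j(M^*W)_j=s_j,\qquad j=1,\dots,N. \tag{2}$$
For (2), we write $\sigma:=(s,s^*)$, $u:=V_mW_m$, and $u_0:=V_0W_0$.

Let $V_0=W_0=1$, and define
$$\gamma:=1-t/g,\qquad \xi_j:=h_j+\gamma(1-h_j),\qquad K_{jk}:=\frac{\gamma^*(\gamma Z_{jk}+tZ_{jm}Z_{mk})}{\xi_j\,\xi_k^*}.$$
Starred counterparts are obtained by exchanging $(y,t)$ with $(y^*,t^*)$. The no-load voltages are $\xi_j/\gamma$. Write $V_j=(1+x_j)\xi_j/\gamma$ and $W_j=(1+x_j^*)\xi_j^*/\gamma^*$. Since $(Y-tE)^{-1}=Z+tZEZ/\gamma$, system (2) becomes
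$$x_j=\sum_k\frac{K_{jk}s_k^*}{1+x_k^*},\qquad x_j^*=\sum_k\frac{K_{jk}^*s_k}{1+x_k}. \tag{3}$$

**Assumption 1 (normal operation).** Matrix $Y$ is invertible, $Z_{mm}\neq0$, and for every bus $j$:

1. $|1-h_j|<1$; and
2. $\sum_k|K_{jk}s_k|<1/4$ whenever $|t|\le|g|$ and $(y^*,t^*)=(\bar y,\bar t)$.

Grids satisfying Assumption 1 are termed *normal*, and their parameters form an open set. Condition 1 holds in every radial grid with nonnegative resistances and reactances, because $Z_{jm}\ne0$ and $Z_{mm}-Z_{jm}$ then lie in the closed first quadrant. It holds on every graph if the lines have equal ratios, because then $0<h_j\le1$, and hence also if the ratios are close enough. It keeps $\xi_j$ nonzero on the disc $|t|\le|g|$, so condition 2 holds for all sufficiently light loads. At $t=0$ we have $K=Z$, and condition 2 is of the type used in [17], [18].

For a normal grid, (3) with $x^*=\bar x$ is a contraction on the ball $\|x\|_\infty\le1/2$. Its fixed point is the high-voltage solution, and it is real-analytic in $t$. We call
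$$u(t)=|1+x_m|^2/|\gamma|^2,\qquad |t|<|g|,$$
the *characteristic* of the grid. The map $t\mapsto\delta=\bar t\,u(t)$ is a local diffeomorphism at $0$. Hence, small values of $t$ correspond to small power setpoints.

Both $K$ and $K^*$ vanish at $\gamma=\gamma^*=0$. Thus, for arbitrary complex $\sigma$, system (3) has a unique holomorphic solution near this point that vanishes there. On this solution,
$$u=\frac{f}{\gamma\gamma^*},\qquad f:=(1+x_m)(1+x_m^*). \tag{4}$$
We call the Taylor series of $f=f(y,y^*,\sigma)$ in $(\gamma,\gamma^*)$ the *Thévenin series*. Its coefficients are polynomials in $\sigma$ and rational over $\mathbb Q$ in $(y,y^*)$. They are defined whenever $Y,Y^*$ are invertible and all $Z_{jm},Z^*_{jm}$ are nonzero. The constant term is $1$, and the coefficients of $\gamma^*$ and $\gamma$ are
$$Z_{mm}\sum_k\frac{h_k}{h_k^*}s_k^*\qquad\text{and}\qquad Z_{mm}^*\sum_k\frac{h_k^*}{h_k}s_k. \tag{5}$$

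## III. Single-Inverter Probing for Topology Identification

### A. Problem formulation

The inverter applies $T$ setpoints while the loads stay fixed, and so collects the pairs $(t_i,u_i)$. A normal grid $\theta'$ *fits* these data if $|t_i|<|g'|$ and $u'(t_i)=u_i$ for all $i$. Topology identification is posed as the search for the smallest such grid:
$$\min_{\theta'}\ L'+N'\quad\text{s.t.}\quad\theta'\text{ is normal and fits the data}. \tag{6}$$
This section assumes that the characteristic is known on an open set, however small. Section IV returns to finite $T$.

The first lemma carries local data to the point $t=g$. It is the only step in the proof of Theorem 1 that uses normal operation.

**Lemma 1.** *If the characteristics of two normal grids agree on a nonempty open set, then $g=g'$ and $f=f'$.*

### B. The eliminant and its resonances

We next eliminate all hidden voltages from (2). The following bound will control the result.

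**Lemma 2.** *Let $\alpha,\alpha_1,\dots,\alpha_r$ be linear forms in $V$, and let $\beta,\beta_1,\dots,\beta_r$ be linear forms in $W$. Suppose that*
$$\alpha_i(V)\beta_i(W)=0\ \ \forall i\quad\Longrightarrow\quad\alpha(V)\beta(W)=0. \tag{7}$$
*Then $|\alpha(V)\beta(W)|\le C\max_i|\alpha_i(V)\beta_i(W)|$ for a constant $C$. Property (7) depends only on the ranks of the subfamilies of $(\alpha,\alpha_1,\dots,\alpha_r)$ and of $(\beta,\beta_1,\dots,\beta_r)$. The constant is locally bounded when the forms vary with these ranks fixed.*

Call $(y,t)$ *regular* if every minor of $M$ that is a nonzero polynomial in $(y,t)$ is nonzero at that point. Each minor is affine in $t$. For free $y$, the irregular values of $t$ are therefore finitely many, and each equals $\rho(y)$ for a rational function $\rho$ over $\mathbb Q$.

**Lemma 3.** *For each graph, there is a polynomial $F(y,y^*,t,t^*,\sigma,u_0,u)$ over $\mathbb Q$ with the following properties.*

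1. *It vanishes on all solutions of (2), with $V_0$ and $W_0$ arbitrary. Up to a constant factor, it is invariant under exchanging $(y,t,s)$ with $(y^*,t^*,s^*)$.*
2. *It is homogeneous of some degree $D\ge1$ in $(\sigma,u_0,u)$. The coefficient $\Delta(y,y^*,t,t^*)$ of $u^D$ is nonzero whenever $(y,t)$ and $(y^*,t^*)$ are regular.*
3. *If $(y,y^*,\sigma)$ is free and $u_0=1$, then $F$ generates the ideal of polynomials in $\mathbb C[t,t^*,u]$ that vanish on (4).*

We call $F$ the *eliminant*. Let $(y,y^*)$ be free. By claims 1 and 2, $\Delta$ is a constant times a product of factors $t-\rho(y)$ and $t^*-\rho(y^*)$, where in both cases $\rho$ ranges over the same finite set $\Lambda\subset\mathbb Q(y)$. The numbers in $\Lambda(y)$ will be termed *resonances*. They do not depend on the loads.

**Proposition 1.** *Suppose that two generic grids have $g=g'$ and $f=f'$. Then $F/\Delta=F'/\Delta'$ at $u_0=1$, and $y'=R(y)$ for a rational map $R$ over $\mathbb Q$.*

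*Proof:* The first claim follows from Lemma 3-3. Since $F$ and $F'$ are proportional, so are $\Delta$ and $\Delta'$. Hence $\Lambda(y)=\Lambda'(y')$.

For buses $j,k\notin\{0,m\}$, possibly equal, define
$$a_j:=Z_{mm}-Z_{jm},\qquad a_{jk}:=Z_{mm}-Z_{jm}Z_{mk}/Z_{jk}. \tag{8}$$
We claim that each nonzero number in (8) is the reciprocal of a resonance. At $\sigma=0$ and $u_0=0$, we have $F=\Delta u^D$. Therefore, $\Delta$ vanishes wherever (2) has a solution with $\sigma=0$, $u_0=0$, and $u\ne0$.

If $a_{jk}\neq0$, take $V_0=W_0=0$, $t=1/a_{jk}$, $t^*=1/a_{jk}^*$, and at the other buses
$$V=Z\Big(e_m-\frac{Z_{jm}}{Z_{jk}}e_k\Big),\qquad W=Z^*\Big(e_m-\frac{Z^*_{km}}{Z^*_{kj}}e_j\Big).$$
Then $V_j=W_k=0$. On buses $1,\dots,N$, vector $MV$ is supported at $k$ and $M^*W$ is supported at $j$. Thus $\sigma=0$, while $u=a_{jk}a_{jk}^*\neq0$. Hence $t\in\Lambda(y)$ or $t^*\in\Lambda(y^*)$. Since $y$ and $y^*$ are free, either case gives $1/a_{jk}\in\Lambda$.

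If $a_j\ne0$, take $V_0=-Z_{jm}$, $V_l=Z_{lm}-Z_{jm}$ for $l\ge1$, and $t=1/a_j$. Then $V_j=0$, and $MV$ vanishes on buses $1,\dots,N$. Take also $W_0=0$, $W=Z^*(e_m+c\,e_j)$ at the other buses, and $t^*=1/W_m$. Again $\sigma=0$ and $u\neq0$. Varying $c$ makes $t^*$ any nonzero number, so $1/a_j\in\Lambda$.

Apply the claim to the second grid. Each $a'_j$ and $a'_{jk}$ is zero or the reciprocal of a member of $\Lambda(y)$, and thus lies in $\mathbb Q(y)$. So does $Z'_{mm}=Z_{mm}$. The formulas
$$Z'_{jm}=Z'_{mm}-a'_j,\qquad Z'_{jk}=\frac{Z'_{jm}Z'_{mk}}{Z'_{mm}-a'_{jk}} \tag{9}$$
now place all entries of $Z'$, and hence of $y'$, in $\mathbb Q(y)$. ∎

### C. Deformation to a grid with an energy function

The resonances are unlabeled, so Proposition 1 does not yet match the two graphs. It does show that $y'$ depends on neither $\bar y$ nor the loads. This allows us to move $y^*$ from $\bar y$ to $y$ while keeping $y$ and $y'$ fixed. The difficulty is that the loads of the second grid could diverge on the way. The next lemma will rule this out.

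**Lemma 4.** *Let $y$ be free, $y^*=y$, and $\sum_js_j=\sum_js_j^*=0$. Suppose there is a finite set $\mathcal T$ such that every solution of (2) with $V_0=W_0=0$ and $u\ne0$ has $t\in\mathcal T$ or $t^*\in\mathcal T$. Then $\sigma=0$.*

**Proposition 2.** *Under the hypotheses of Proposition 1, for every $\sigma$ such that $(y,\sigma)$ is free, there is a $\sigma'\in\mathbb C^{2N'}$ with $f(y,y,\sigma)=f'(y',y',\sigma')$.*

*Proof:* Choose $y^*_\nu\to y$ such that each $(y,y_\nu^*,\sigma)$ is free. Sending the parameters $(y,\bar y,s,\bar s)$ of the first grid to this tuple defines a field embedding. Extend it to an embedding into $\mathbb C$ of the field generated by the parameters of both grids. The extension fixes $y'=R(y)$, sends $\bar y'=R(\bar y)$ to $R(y_\nu^*)$, and sends $(s',\bar s')$ to some $\sigma'_\nu$.

The identities $f=f'$ and $F/\Delta=F'/\Delta'$ are rational over $\mathbb Q$, so they remain valid for the new parameters. Moreover, $R(y_\nu^*)\to y'$. If $\sigma'_\nu$ has a bounded subsequence, passing to a limit proves the claim.

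Otherwise, let $B_\nu:=\|\sigma'_\nu\|\to\infty$ and, along a subsequence, $\sigma'_\nu/B_\nu\to\sigma^\circ\neq0$. The coefficients (5) of $f'$ equal those of $f$, so they stay bounded. Dividing them by $B_\nu$ gives $\sum_js_j^\circ=\sum_js_j^{\circ*}=0$.

Let $\mathcal T$ be the finite set of values that are irregular for $y$ or for $y'$, and fix $t,t^*\notin\mathcal T$. By homogeneity, $F'/\Delta'$ at $(\sigma'_\nu/B_\nu,1/B_\nu)$ equals $F/\Delta$ at $(\sigma/B_\nu,1/B_\nu)$, as polynomials in $u$. The latter tends to $u^D$. Hence
$$F'(y',y',t,t^*,\sigma^\circ,0,u)=\Delta' u^D,\qquad \Delta'\ne0.$$
So the second grid, with loads $\sigma^\circ$, satisfies the hypotheses of Lemma 4. This gives $\sigma^\circ=0$, a contradiction. ∎

### D. Identifiability analysis

Now let $y^*=y$, $t^*=t$, and $V_0=W_0=1$. Collect $V_1,\dots,V_N,W_1,\dots,W_N$ in a vector $z$, and let $\zeta:=\log z$ entrywise. Define the *energy function*
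$$H_t(\zeta):=W^\top MV=H_0(\zeta)-t\,u.$$
System (2) reads $\nabla_\zeta H_t=\sigma$. Let $\zeta(t,\sigma)$ be the solution underlying (4), for $t$ near $g$. The function $H_t(\zeta(t,\sigma))-\sigma^\top\zeta(t,\sigma)$ has derivative $-u$ in $t$ and gradient $-\zeta$ in $\sigma$. Equating its mixed derivatives gives
$$\nabla_\sigma u=\partial_t\zeta. \tag{10}$$
For fixed $\sigma$, the $z_i$ are algebraic functions of $t$, since they solve a polynomial system with nonsingular Jacobian.

**Lemma 5.** *Let $y$ be free. For all $\sigma$ outside a set of measure zero, the $2N$ functions $\partial_t\zeta_i$ are linearly independent. Moreover, on a compact Riemann surface where $t$ and the $z_i$ are meromorphic, the integer vectors $(\mathrm{ord}_Pz_i)_i$ span $\mathbb C^{2N}$ as $P$ ranges over the surface.*

**Proposition 3.** *Let $y$ and $y'$ each be free, with $g=g'$ and $N'\le N$. If the conclusion of Proposition 2 holds, the two grids are equivalent.*

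*Proof:* The pairs $(\sigma,\sigma')$ with $f(y,y,\sigma)=f'(y',y',\sigma')$ form an algebraic set whose projection to $\sigma$ is dense. Hence, on some ball, there is a holomorphic map $\varphi$ with $u(t,\sigma)=u'(t,\varphi(\sigma))$. If $J$ is its Jacobian matrix, then (10) gives
$$\partial_t\zeta=J^\top\partial_t\zeta'. \tag{11}$$

*Step 1: The voltages are related by monomials.* For almost all $\sigma$, Lemma 5 and (11) show that $J$ has rank $2N$. Thus $N'=N$, and $J$ is invertible. Take residues in (11) on a Riemann surface carrying both $z$ and $z'$. We find that $A:=J^{-\top}$ maps a spanning set of integer vectors to integer vectors, so $J$ is rational. A holomorphic matrix that is rational almost everywhere takes one value on a set of positive measure, and is therefore constant.

Integrating (11) in $t$ yields $\zeta'=A\zeta+b$. As $\gamma\to0$, we have $\gamma V_j\to h_j$ and $\gamma W_j\to h_j$, and likewise for the second grid. These limits do not involve the loads, so $b$ is independent of $\sigma$.

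*Step 2: The energy functions agree.* Write $\varphi(\sigma)=J\sigma+\sigma_0$, and fix $t$. The holomorphic map $\sigma\mapsto\zeta$ is injective because $\nabla H_t(\zeta)=\sigma$, so its image is open. On this image,
$$\nabla_\zeta\big[H'_t(A\zeta+b)\big]=A^\top\varphi(\sigma)=\nabla_\zeta H_t(\zeta)+A^\top\sigma_0.$$
Hence $H'_t(A\zeta+b)-H_t(\zeta)$ is affine in $\zeta$. It is also a finite sum of exponentials of linear forms, so it is constant. Using two values of $t$, we obtain for all $\zeta$
$$u'(A\zeta+b)=u(\zeta),\qquad H_0'(A\zeta+b)=H_0(\zeta)+\text{const}. \tag{12}$$
Since $Y$ and $Y'$ are invertible, the critical points of $H_0$ and $H_0'$ are exactly the flat profiles $z=\mathbf 1$ and $z'=\mathbf 1$. As $\zeta=0$ is critical for $H_0$, we get $e^{b}=\mathbf 1$.

*Step 3: The graphs agree.* By (12), the linear map $A^\top$ matches the exponents of the nonconstant monomials of $H_0'$ with those of $H_0$, and matched monomials have equal coefficients. Each bus $j\geq1$ contributes to $H_0$ the monomial $U_j:=V_jW_j$ with coefficient $Y_{jj}$. Each line $\{j,k\}$ contributes $V_jW_k$ and $V_kW_j$, both with coefficient $-y_{jk}$.

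Because $y$ is free, bus coefficients occur once and line coefficients occur twice. The same holds for $y'$. We obtain a bijection $\pi$ of buses matching $U_j$ with $U'_{\pi(j)}$, and a bijection of lines preserving admittances. Set $\pi(0):=0$ and $U_0:=1$. The two monomials of line $\{j,k\}$ multiply to $U_jU_k$, so the matched line is $\{\pi(j),\pi(k)\}$. The first identity in (12) gives $\pi(m)=m'$. ∎

We can now state the main result.

**Theorem 1.** *Let two grids of arbitrary sizes and topologies be generic and normal. If their characteristics agree on a nonempty open set, then the grids are equivalent.*

*Proof:* Name the grids so that $N'\le N$. Lemma 1 provides the hypotheses of Propositions 1 and 2, and Proposition 3 then applies. ∎

Two examples show that the statement cannot be strengthened in the obvious ways.

**Example 1.** The loads are not always unique. Let $j\neq m$ be a leaf attached to bus $c\ne0$ through the impedance $\eta$. Its equations are
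$$|V_c|^2|V_j|^2=\big||V_j|^2-\eta\bar s_j\big|^2,$$
and it delivers the power $s_j-\eta|s_j|^2/|V_j|^2$ to bus $c$. Replace $s_j$ by $\hat s_j:=\bar s_j\eta/\bar\eta$, and add $s_j-\hat s_j$ to $s_c$. All voltage magnitudes remain unchanged for every probing action.

**Example 2.** A leaf $j\ne m$ can be replaced by two leaves, each with half the admittance and half the load, without changing the characteristic. So the second grid must be restricted in some way. Theorem 1 restricts it by genericity, and Theorem 2 will restrict it only by size.

## IV. Number of Probing Actions

The characteristic loses none of the continuous degrees of freedom of the grid.

**Lemma 6.** *For a generic grid, the field $\mathcal K$ generated over $\mathbb Q$ by $g$, $\bar g$, and the coefficients of $f$ has transcendence degree $n=2(L+N)$.*

**Theorem 2.** *Let the actual grid be generic and normal. The following hold for almost all probing actions $t_1,\dots,t_T$ in the disc $|t|<|g|$, and in particular for almost all sufficiently small power setpoints.*

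1. *If $T\ge2(L+N)+1$, every minimizer of (6) is equivalent to the actual grid.*
2. *If $T<2(L+N)$, there are normal grids that fit the data, have the same graph, and are not equivalent to the actual grid.*

*Proof:* For claim 1, let $\mathbb F$ be the field generated by the real parameters of the actual grid. For almost all actions, the $2T$ real coordinates of the $t_i$ are algebraically independent over $\mathbb F$. Let $\theta'$ be a minimizer of (6), so that $n'\le n$. Let $\mathbb F'$ be the field generated by the real parameters of both grids.

Suppose that $u$ and $u'$ are not identical on their common disc. Both are analytic, and both are semialgebraic over $\mathbb F'$. Their coincidence set then has empty interior, so it lies on an algebraic curve defined over $\mathbb F'$. Each $t_i$ lies on this curve and adds at most one to the transcendence degree over $\mathbb F'$. Counting degrees over $\mathbb F$ gives
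$$2T\le n'+T\le n+T,$$
which contradicts $T\geq n+1$.

Hence $u=u'$, and Lemma 1 gives $g=g'$ and $f=f'$. The field $\mathcal K$ thus lies in $\mathbb Q(y',\bar y',s',\bar s')$, which has $n'\le n$ generators. By Lemma 6 these generators are free, so $\theta'$ is generic. Theorem 1 now applies.

For claim 2, we first show that the gradients of $u(t)$ with respect to the $n$ real parameters span $\mathbb R^n$ as $t$ varies. Suppose that the derivative of $u(t)$ in some direction vanishes for all $t$. By (4), the derivative of $g$ in that direction is zero, since otherwise that of $u$ would contain a nonzero term of order $|\gamma|^{-3}$. The derivatives of all coefficients of $f$ are then zero as well. By Lemma 6 and the Jacobian criterion for algebraic independence, the direction is zero.

By analyticity, for almost all actions the $T\times n$ Jacobian matrix of the readings has rank $T$, and its $2N$ load columns have rank $\min(T,2N)$. Near the actual grid, the fitting grids thus form a manifold of dimension $n-T$. Those with unchanged $y$ form a submanifold of dimension $\max(2N-T,0)<n-T$. Hence, there are fitting grids whose admittances are arbitrarily close to $y$ but different from it. They are normal because Assumption 1 is an open condition, and they are inequivalent because there are only finitely many relabelings. ∎

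## V. Conclusions

Under the exact ac model, one inverter reading its own voltage magnitude identifies the topology and the line admittances of almost every normal grid. The number of probing actions required is the number of real unknowns, to within one. The need to probe every leaf is therefore a property of the linearized model.

The results have clear limits. They assume a single-phase grid without shunts, constant-power loads that stay fixed during probing, and exact readings. Genericity excludes buses with exactly zero injection, which can be Kron-reduced without changing the data. The proof relies on analytic continuation, so recovery from one bus should be expected to be severely ill-conditioned in large grids, and it does not replace the estimators of [8]–[10]. Quantifying how additional meters improve the conditioning, solving (6) efficiently, and treating multiphase grids and ZIP loads remain open.

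## Appendix

*Proof of Lemma 1:* Assume $|g|\le|g'|$. Both characteristics are real-analytic on the disc $|t|<|g|$, so they agree there. Since $|x_m|\le1/2$, we have $u\to\infty$ as $t\to g$. On the other hand, $u'$ is bounded near every point of its closed disc except $g'$. Hence $g=g'$. The functions $|\gamma|^2u$ and $|\gamma|^2u'$ extend real-analytically to a neighborhood of $\gamma=0$, and they agree on an open part of it. Their Taylor series in $(\gamma,\bar\gamma)$ are $f$ and $f'$. ∎

*Proof of Lemma 2:* Property (7) is equivalent to the following statement: for every index set $\mathcal P$,
$$\alpha\in\mathrm{span}\{\alpha_i:i\in\mathcal P\}\quad\text{or}\quad\beta\in\mathrm{span}\{\beta_i:i\notin\mathcal P\}. \tag{13}$$
Indeed, if both inclusions fail, we can choose $V$ and $W$ violating (7). Conversely, (13) applied to $\mathcal P=\{i:\alpha_i(V)=0\}$ gives (7). Statement (13) depends only on ranks.

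Let $B:=\max_i|\alpha_i(V)\beta_i(W)|$, and assume $\alpha(V)\beta(W)\neq0$. Replace $(V,W)$ by $(\lambda V,W/\lambda)$ so that $|\alpha(V)|=|\beta(W)|$. Set $\mathcal P:=\{i:|\alpha_i(V)|\le\sqrt B\}$. Then $|\beta_i(W)|\le\sqrt B$ for $i\notin\mathcal P$. Either inclusion in (13) bounds $|\alpha(V)|=|\beta(W)|$ by a constant times $\sqrt B$. By Cramer's rule, this constant is locally bounded when the ranks are fixed. ∎

*Proof of Lemma 3:* Regard (2) as the definition of $\sigma$. Let $\mathcal H$ be the Zariski closure of the image of the polynomial map
$$(y,y^*,t,t^*,V,W)\mapsto(y,y^*,t,t^*,\sigma,u_0,u),\qquad V,W\in\mathbb C^{N+1}.$$
It is irreducible and defined over $\mathbb Q$. With $u$ omitted, the map is a submersion at $V=W=\mathbf 1$ and $t=t^*=0$ when $Y$ and $Y^*$ are invertible. It is also constant along the curves $(\lambda V,W/\lambda)$. Counting dimensions, $\mathcal H$ is a hypersurface whose irreducible equation $F$ involves $u$. Exchanging $V$ with $W$ gives the symmetry in claim 1, and scaling $V$ gives homogeneity.

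We next show that, locally uniformly over regular $(y,t)$ and $(y^*,t^*)$,
$$|u|\le C\max\{\|\sigma\|_\infty,|u_0|\}. \tag{14}$$
Apply Lemma 2 with $\alpha=V_m$, $\beta=W_m$, and the pairs $(V_j,(M^*W)_j)$ and $((MV)_j,W_j)$ for $j\geq1$, along with $(V_0,W_0)$. All relevant ranks are determined by ranks of submatrices of $M$ and $M^*$, and these are the same at all regular points. It thus suffices to check (7) for one regular choice, which we take with $y^*=y$ and $t^*\neq t$.

Suppose that all paired products vanish. By symmetry, assume $V_0=0$. Then $V^\top M^*W=0$, and so
$$(t^*-t)\,u=W^\top(M-M^*)V=W_0(MV)_0.$$
If $W_0=0$, then $u=0$. Otherwise, let $\mathcal J$ be the support of $V$, and let $\mathcal I:=\{i\ge1:W_i\ne0\}$. We have $(M^*W)_j=0$ for $j\in\mathcal J$. Thus, on the columns $\mathcal J$, row $0$ of the symmetric matrix $M^*$ is a combination of the rows in $\mathcal I$. This is a rank condition, so it holds for $M$ too. Since $(MV)_i=0$ for $i\in\mathcal I$, we get $(MV)_0=0$, and again $u=0$. This proves (14). The image is dense in $\mathcal H$ in the Euclidean topology, so (14) holds on $\mathcal H$.

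Let $\Delta$ be the leading coefficient of $F$ in $u$, and suppose it vanishes at a point where $(y,t)$ and $(y^*,t^*)$ are regular. The coefficients of $F$ have no common factor. Hence there is a nearby point where $\Delta$ vanishes and another coefficient does not. Near that point some root of $F$ is unbounded, which contradicts (14). So, for regular $(y,t)$ and $(y^*,t^*)$, the polynomial $\Delta$ has no zero in $(\sigma,u_0)$. It is therefore independent of $(\sigma,u_0)$, and claim 2 follows.

For claim 3, let $\mathbb k:=\mathbb Q(y,y^*,\sigma)$. Setting $u_0=1$ preserves irreducibility, so $F$ is irreducible in $\mathbb k[t,t^*,u]$ by Gauss's lemma. Any polynomial over $\mathbb k$ that vanishes on (4) is a multiple of $F$. Otherwise, its resultant with $F$ in $u$ would be a nonzero polynomial in $(t,t^*)$ that vanishes identically. Finally, vanishing on (4) amounts to linear conditions with coefficients in $\mathbb k$. Their complex solutions are spanned by their solutions over $\mathbb k$. ∎

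*Proof of Lemma 4:* For a solution with $V_0=W_0=0$, we have
$$0=\sum_js_j^*-\sum_js_j=W^\top(M-M^*)V=(t^*-t)u.$$
So $t=t^*\in\mathcal T$ whenever $u\neq0$. In particular, $t$ is constant along every continuous family of such solutions.

Let $\Gamma:=\mathrm{dg}(h)(Y-gE)\,\mathrm{dg}(h)$. Since $(Y-gE)h=0$, matrix $\Gamma$ is the Laplacian of $G-0$ with weights $\omega_{jk}=y_{jk}h_jh_k$. These rational functions of $y$ reduce to $y_{jk}$ when the admittances of the substation lines are set to zero. They are therefore algebraically independent, so $\omega$ is free. In particular, all proper principal submatrices of $\Gamma$ are invertible.

Divide $V_j$ and $W_j$ by $h_j$, and set $\tau:=t-g$ and $\tau^*:=t^*-g$. This replaces $M$ and $M^*$ in (2) by $\Gamma-\tau E$ and $\Gamma-\tau^*E$. For $\epsilon\ne0$, we obtain a solution $V=v/\epsilon$, $W=w$ with $u=1/\epsilon$ whenever $v_m=w_m=1$ and
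$$w_l(\Gamma v)_l=\epsilon s_l^*,\qquad v_l(\Gamma w)_l=\epsilon s_l,\qquad l\ne m. \tag{15}$$
The equations at bus $m$ merely define $\tau=(\Gamma v)_m-\epsilon s_m^*$ and $\tau^*=(\Gamma w)_m-\epsilon s_m$.

*Step 1: The branch through the flat profile.* The implicit function theorem gives an algebraic solution of (15) with
$$v=\mathbf 1+\epsilon p^*+O(\epsilon^2),\qquad w=\mathbf 1+\epsilon p+O(\epsilon^2).$$
Along it, $\tau=\tau^*$ is constant and tends to zero, so it is zero. Hence $\Gamma p=s$ and $\Gamma p^*=s^*$. Moreover, $W_l(\Gamma V)_l=s_l^*$ and $V_l(\Gamma W)_l=s_l$ hold at all buses, on every continuation of this branch.

Let $\nabla_e$ denote the difference across a line $e$ of $G-0$. We claim that $\nabla_eV\,\nabla_eW$ is bounded on all these continuations. Let $\hat\Gamma$ be obtained from $\Gamma$ by replacing $\omega_e$ with a different value $\hat\omega_e$ that keeps the weights free. If $W_l(\Gamma V)_l=V_l(\hat\Gamma W)_l=0$ for all $l$, then
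$$0=W^\top(\Gamma-\hat\Gamma)V=(\omega_e-\hat\omega_e)\nabla_eV\,\nabla_eW.$$
Thus (7) holds for the pair $(\Gamma,\hat\Gamma)$ with $\alpha=\beta=\nabla_e$. All ranks are the same for $\hat\Gamma$ as for $\Gamma$, so (7) holds for $(\Gamma,\Gamma)$ as well. Lemma 2 gives the claim.

A bounded algebraic function is constant. Since $\nabla_eV\,\nabla_eW=\epsilon\,\nabla_ep^*\,\nabla_ep+O(\epsilon^2)$, we conclude that
$$\nabla_ep\,\nabla_ep^*=0\qquad\text{for every line }e\text{ of }G-0. \tag{16}$$

*Step 2: The branch with one bus shorted.* For $j\ne m$, let $\mathcal B_j$ be the set of buses other than $j$ that $j$ separates from $m$ in $G-0$. We show that
$$s=s^*=0\text{ on }\mathcal B_j\quad\Longrightarrow\quad s_j+s_j^*=0. \tag{17}$$
Let $\kappa_m=1$, $\kappa_j=0$, and $(\Gamma\kappa)_l=0$ at all other buses. Then $(\Gamma\kappa)_j\ne0$, and $\kappa_l\ne0$ for $l\notin\mathcal B_j\cup\{j\}$. Both facts hold for positive weights, and hence for free ones.

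At the buses of $\mathcal B_j$, replace (15) by the stronger equations $(\Gamma v)_l=(\Gamma w)_l=0$. Linearize the resulting system at $v=w=\kappa$ and $\epsilon=0$. The equations at $j$ give $dv_j=dw_j=0$, and the others give $(\Gamma\,dv)_l=(\Gamma\,dw)_l=0$ for $l\neq m,j$. The Jacobian matrix is thus nonsingular, so a branch passes through this point. On it,
$$\kappa^\top\Gamma v=\tau+\epsilon\sum_{l\ne j}s_l^*+O(\epsilon^2),\qquad v^\top\Gamma\kappa=(\Gamma\kappa)_m+\epsilon s_j+O(\epsilon^2).$$
The two left-hand sides are equal, and $\sum_{l\neq j}s_l^*=-s_j^*$. Hence $\tau=(\Gamma\kappa)_m+\epsilon(s_j+s_j^*)+O(\epsilon^2)$. As $\tau$ is constant, (17) follows.

*Step 3: Induction.* Let $\mathcal B_m$ be the set of all buses of $G-0$ other than $m$. Suppose that $s+s^*=0$ on $\mathcal B_j$ for some $j$. Then $\Gamma(p+p^*)$ vanishes on $\mathcal B_j$, whose only outside neighbor is $j$. So $p+p^*$ is constant on $\mathcal B_j\cup\{j\}$. By (16), $\nabla_ep=\nabla_ep^*=0$ on every line meeting $\mathcal B_j$. Therefore $s=s^*=0$ on $\mathcal B_j$.

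If $k\in\mathcal B_j$, then $\mathcal B_k\subsetneq\mathcal B_j$. Induction on $|\mathcal B_j|$, using the previous paragraph and (17), gives $s_j+s_j^*=0$ for all $j\ne m$. The previous paragraph with $j=m$ then gives $s=s^*=0$ away from $m$. The two zero sums give the same at $m$. ∎

*Proof of Lemma 5:* Fix a nonzero $c=(c^V,c^W)\in\mathbb Z^{2N}$. The Laurent coefficients of $c^\top\partial_t\zeta$ in $\gamma$ are polynomials in $\sigma$. Suppose that they all vanish identically. Differentiating with respect to $s_k^*$ at $\sigma=0$ and using (3) shows that the rational function $\sum_jc_j^VK_{jk}$ is constant in $t$. It is zero at $\gamma=0$ and equals $(Zc^V)_k$ at $t=0$. Hence $c^V=0$. Differentiating with respect to $s_k$ gives $c^W=0$ in the same way, which is a contradiction.

There are countably many $c$. So, for almost all $\sigma$, no nontrivial monomial in $z$ is constant in $t$. If the order vectors did not span $\mathbb C^{2N}$, some nonzero integer vector $c$ would annihilate them. The monomial $\prod_iz_i^{c_i}$ would then have no zeros or poles, and would be constant. Thus the order vectors span. They are the residues of the differentials $d\zeta_i$, which are therefore linearly independent. ∎

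*Proof of Lemma 6:* The linear conditions for a polynomial to vanish on (4) have coefficients in $\mathcal K$. By Lemma 3-3, a scalar multiple of $F$ at $u_0=1$ has coefficients in $\mathcal K$. Hence the members of $\Lambda(y)$ and $\Lambda(\bar y)$ are algebraic over $\mathcal K$. By (8)–(9), applied to the grid itself, so are $y$ and $\bar y$.

By (10) and Lemma 5, the Jacobian matrix of the coefficients of $f$ with respect to $\sigma$ has rank $2N$ at some point with $y^*=y$. It then has rank $2N$ at every free point. So $\mathcal K(y,\bar y)$ has transcendence degree $2N$ over $\mathbb Q(y,\bar y)$, and $2L+2N$ over $\mathbb Q$. Since it is algebraic over $\mathcal K$, the claim follows. ∎
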